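\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\allowdisplaybreaks

\title{Optimal rates of estimation for subcritical Galton Watson processes\\ with correlated immigration}
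\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the reproduction mean $\lambda_0$ of a stationary Galton Watson process whose unobserved immigration has covariances of order $\zeta^h$ at lag $h$, with $\zeta<\lambda_0$. The known rate for this problem is $1/\ln n$. We prove that the minimax rate is $n^{-(1-\ln\lambda_0/\ln\zeta)/2}$ and that a ratio of two sample covariances attains it. When $\zeta$ is unknown, the optimal rate in probability is obtained by replacing $n$ with $n/\ln\ln n$. A central limit theorem provides confidence intervals. The lower bounds already hold for Poisson reproduction and finitely dependent, positively correlated immigration. They rest on an exact way of trading reproduction for immigration, which also shows that $\lambda_0$ is not identifiable when $\zeta>\lambda_0$ is allowed.
\end{abstract}

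\section{Introduction}

With independent immigration, the reproduction mean $\lambda_0$ of a subcritical Galton Watson process is estimated at rate $n^{-1/2}$ by conditional least squares: see \citet{KN78}, \citet{AOA87} for the INAR(1) formulation, and \citet{WW90} for a treatment of all regimes. Stationary dependent immigration was taken up by \citet{BMR24}, referred to as BMR below. When the covariances $\nu_h$ of the immigration vanish beyond a known lag, they obtain the rate $n^{-1/2}$ with a ratio of two sample covariances. For general correlations they estimate $\ln\lambda_0$ by a regularized logarithm of one sample covariance. Their Theorem 6.1 bounds the quadratic error by $\mathrm{O}(1/\ln n)$, and their Theorem 6.2 shows that, when $\nu_h=\mathrm{O}(\zeta^h)$, a bias of this order dominates. We know of no later improvement, and of no lower bound for this model. Among recent related works, \citet{S26} obtains diffusion approximations for critical processes with dependent immigration. \citet{HM26} finds the minimax rate for the branching ratio of a Hawkes process with a long memory kernel; there the immigration is Poisson and the difficulty comes from the kernel.

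This paper determines the optimal rate. Put
\begin{equation}\label{theta}
\vartheta(\lambda,\zeta):=1-\frac{\ln\lambda}{\ln\zeta}\in(0,1),\qquad 0<\zeta<\lambda<1 .
\end{equation}
Our first contribution concerns upper bounds. The ratio estimator of BMR, used at a lag proportional to $\ln n$, has quadratic error $\mathrm{O}(n^{-\vartheta(\lambda_0,\zeta)/2})$ (Theorem \ref{th:upper}). This requires only a summability condition on the mixing coefficients instead of an exponential one, and it gives a polynomial rate under the hypotheses of Theorem 6.1 of BMR as well (Corollary \ref{cor:BMR}). We also give a data driven choice of the lag (Theorem \ref{th:adapt}) and a central limit theorem without bias term (Theorem \ref{th:clt}). Our second and main contribution is that these rates cannot be improved. No estimator beats $n^{-\vartheta/2}$, even one using the whole law of the process rather than its covariances (Theorem \ref{th:lower}). In particular the rate $n^{-1/2}$ is out of reach for every $\zeta>0$. Not knowing $\zeta$ costs exactly a factor $(\ln\ln n)^{\vartheta/2}$ (Theorem \ref{th:price}). Finally, neither the condition $\zeta<\lambda_0$ nor our non-degeneracy condition can be dropped (Proposition \ref{pr:nonid}).

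The lower bounds use two constructions. The first rewrites a process with Poisson$(\lambda')$ reproduction as a process with Poisson$(\lambda)$ reproduction, $\lambda<\lambda'$, and an enlarged immigration. It is a discrete decomposition in the spirit of \citet{AP98} and \citet{AD09}. The enlarged immigration decorrelates too slowly to be admissible. The second construction therefore turns it into an exactly $k$-dependent sequence at a small cost in relative entropy. It uses products of signed operators, a classical description of finitely dependent processes \citep{dV93}.

Section \ref{sec:model} sets up the model, and Section \ref{sec:prelim} collects three lemmas. The estimators are studied in Section \ref{sec:upper}. Section \ref{sec:lower} contains the lower bounds and says what remains open. All proofs are in Appendix \ref{sec:app}.

\section{Model, notation and Assumptions}\label{sec:model}

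We observe $Y_1,\dots,Y_n$ from the stationary solution of
\begin{equation}\label{model}
Y_t=\sum_{i=1}^{Y_{t-1}}\xi_{t,i}+\eps_t,\qquad t\in\Z .
\end{equation}
The $\xi_{t,i}$ are i.i.d.\ copies of an $\N$-valued variable $\xi$ with mean $\lambda_0\in(0,1)$ and variance $V_\xi$, where $\N=\{0,1,\dots\}$. The immigration $\{\eps_t\}$ is $\N$-valued, stationary, independent of the $\xi_{t,i}$, and has mean $m_0$. Equivalently, each immigrant founds an independent Galton Watson family, and $Y_t$ counts the members of all families at time $t$. A \emph{model} is a law for $\xi$ together with a law for $\{\eps_t\}$; both are unknown. We write
\[
C_1:=\E Y_0=\frac{m_0}{1-\lambda_0},\qquad \nu_h:=\Cov(\eps_0,\eps_h),\qquad \gamma_h:=\Cov(Y_0,Y_h).
\]
The $\mathbb{L}^p$ norm is $\|\cdot\|_p$. The strong mixing coefficient $\alpha_\eps(h)$ is the supremum of $|\PP(E\cap F)-\PP(E)\PP(F)|$ over $E\in\sigma(\eps_t,t\le0)$ and $F\in\sigma(\eps_t,t\ge h)$, and $\alpha_Y$ is defined likewise.

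Fix $\beta>2$, $0<\lambda_-\le\lambda_+<1$ and positive constants $M,L,\kappa$. For $0<\zeta<\lambda_-$, let $\cP(\zeta)$ be the class of models that satisfy the following assumptions.
\begin{itemize}
\item[\textbf{(B1):}] $\lambda_0\in[\lambda_-,\lambda_+]$, $\|\xi\|_{2\beta}\le M$, $\|\eps_0\|_{2\beta}\le M$ and $\sum_{h\ge1}\alpha_\eps(h)^{1-2/\beta}\le M$.
\item[\textbf{(B2):}] $|\nu_h|\le L\zeta^h$ for all $h\ge1$.
\item[\textbf{(B3):}] $|\Gamma_0|\ge\kappa$, where $\displaystyle\Gamma_0:=\frac1{1-\lambda_0^2}\Big(V_\xi C_1+\sum_{j\in\Z}\lambda_0^{j}\nu_j\Big)$.
\end{itemize}
For comparison, BMR assume finite moments of order $2\beta$, which is their \textbf{(A2)}, and
\[
\textbf{(A1):}\qquad\sum_{h\ge0}\lambda_0^{-h}\alpha_\eps(h)^{1-2/\beta}<\infty .
\]
Assumption \textbf{(B1)} drops the weights $\lambda_0^{-h}$, and \textbf{(B2)} is the hypothesis of their Theorem 6.2. Assumption \textbf{(B3)} corresponds to their \textbf{(A6)}: it keeps $\lim_h\lambda_0^{-h}\gamma_h=\Gamma_0$ away from zero. If all the $\nu_h$ are nonnegative, then $\Gamma_0\ge\nu_0$.

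Unless stated otherwise, $C$ denotes a constant, changing from line to line, that depends only on $\beta,\lambda_\pm,M,L,\kappa$ and on an upper bound $\zeta_+<\lambda_-$ for $\zeta$.

\section{Preliminary results}\label{sec:prelim}

The three lemmas below are proved in Appendix \ref{app:prelim}.

\begin{lemma}[Moments and mixing]\label{le:mix}
Under \textup{\textbf{(B1)}} we have $\|Y_0\|_{2\beta}\le C$ and
\[
\alpha_Y(h)\le\alpha_\eps(j)+2C_1\lambda_0^{h-j},\qquad 1\le j\le h .
\]
Hence the nonincreasing sequence $\bar\alpha(h):=\alpha_Y(h)^{1-2/\beta}$ satisfies $\sum_{h\ge0}\bar\alpha(h)\le C$.
\end{lemma}

Put $X_t:=Y_t-C_1$, $U_t:=X_t-\lambda_0X_{t-1}$ and $\gamma^U_h:=\Cov(U_0,U_h)$.

\begin{lemma}[Correlations of the process]\label{le:cov}
For every model with finite second moments,
\begin{equation}\label{gammaU}
\gamma^U_h=(1+\lambda_0^2)\gamma_h-\lambda_0(\gamma_{h-1}+\gamma_{h+1})=\nu_h+V_\xi C_1\one_{\{h=0\}} .
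\end{equation}
Under \textup{\textbf{(B1)}} and \textup{\textbf{(B2)}} we have $|\gamma_h-\Gamma_0\lambda_0^h|\le C\zeta^{h+1}$ for all $h\ge0$.
\end{lemma}

Let $\bar Y_n$ be the sample mean, and for $0\le h<n$ let
\[
\hat\gamma_h=\hat\gamma_{-h}:=\frac1n\sum_{t=1}^{n-h}(Y_t-\bar Y_n)(Y_{t+h}-\bar Y_n).
\]

\begin{lemma}[Sample covariances]\label{le:sample}
Under \textup{\textbf{(B1)}}, for all $0\le h<n$,
\[
\|\bar Y_n-C_1\|_2+\|\hat\gamma_h-\gamma_h\|_2\le Cn^{-1/2},
\]
where $C$ depends only on $\beta$, $\lambda_+$ and $M$.
\end{lemma}

\section{Estimation under general correlated immigration}\label{sec:upper}

BMR observe that $\gamma_{k+1}/\gamma_k\to\lambda_0$, and use this ratio at a fixed lag for ultimately uncorrelated immigration. We let the lag grow. Let $\hat R_{k,n}$ be the point of $[0,1]$ nearest to $\hat\gamma_{k+1}/\hat\gamma_k$, with $\hat R_{k,n}=0$ if $\hat\gamma_k=0$, and put $\hat M_{k,n}:=\bar Y_n(1-\hat R_{k,n})$. The results of this section are proved in Appendices \ref{app:upper} to \ref{app:clt}.

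\begin{theorem}[Quadratic convergence]\label{th:upper}
For every model in $\cP(\zeta)$ and all $0\le k\le n-2$,
\begin{equation}\label{upper}
\|\hat R_{k,n}-\lambda_0\|_2+\|\hat M_{k,n}-m_0\|_2\le C\lambda_0^{-k}\big(n^{-1/2}+\zeta^k\big).
\end{equation}
For $k=\lceil-\ln n/(2\ln\zeta)\rceil$, the right-hand side is at most $Cn^{-\vartheta(\lambda_0,\zeta)/2}$.
\end{theorem}

The best lag does not depend on $\lambda_0$. Moreover \textbf{(B2)} holds for some $\zeta<\lambda_0$ whenever \textbf{(A1)} and \textbf{(A2)} do, which gives the following.

\begin{cor}\label{cor:BMR}
Consider a model satisfying \textup{\textbf{(A1)}} and \textup{\textbf{(A2)}}. Then $\nu_h=\mathrm{O}(\zeta^h)$ with $\zeta=\lambda_0^{(\beta-1)/(\beta-2)}$. Suppose that $\Gamma_0\ne0$, and let $k_n=\lfloor c_0\ln n\rfloor$ with $a:=-c_0\ln\lambda_0\in(0,1/2)$. Then
\[
\|\hat R_{k_n,n}-\lambda_0\|_2=\mathrm{O}\big(n^{a-1/2}+n^{-a/(\beta-2)}\big).
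\]
The best choice of $c_0$ gives $\mathrm{O}(n^{-1/(2\beta-2)})$.
\end{cor}

Every lag allowed in Theorem 6.1 of BMR is of this form, so that the rate $1/\ln n$ becomes polynomial without any further hypothesis.

\begin{example}
In their simulations BMR take for $\{\eps_t\}$ a two-state Markov chain with $\nu_h=\frac29(-\frac12)^{h}$ for $h\ge0$. For $\lambda_0>1/2$ one has $\sum_j\lambda_0^j\nu_j=\frac29\big(1-\frac{\lambda_0}{2+\lambda_0}-\frac1{1+2\lambda_0}\big)>0$, so $\Gamma_0>0$. Theorem \ref{th:upper} gives the rates $n^{-0.42}$ for $\lambda_0=0.9$ and $n^{-0.24}$ for $\lambda_0=0.7$.
\end{example}

We next select the lag from the data. We combine the method of \citet{L90} with medians over blocks, as in median-of-means estimation \citep{DLLO16}. For $n$ large, put
\[
H_n:=\lceil(\ln n)^2\rceil,\qquad J_n:=\lceil3\ln\ln n\rceil,\qquad l_n:=\lfloor n/(2J_n)\rfloor .
\]
Cut the first $2J_nl_n$ observations into consecutive blocks of length $l_n$ and keep every other block. Let $\tilde\gamma_h$ be a median of the $J_n$ sample covariances at lag $h$ computed within these blocks. Given a threshold $t_n$, set
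\[
I_k:=\{x\in[0,1]:\ |\tilde\gamma_{k+1}-x\tilde\gamma_k|\le t_n\},\qquad 0\le k\le H_n .
\]
Let $\hat k$ be the least $k$ for which $I_k\cap\dots\cap I_{H_n}$ is not empty, and let $\tilde R_n$ be the least point of this intersection. If there is no such $k$, put $\tilde R_n=0$.

\begin{theorem}[Adaptation]\label{th:adapt}
There is $\tau_0$, depending only on $\beta,\lambda_+,M$, with the following property. If $\tau_0\sqrt{\ln\ln n/n}\le t_n\le1$, then for all $\zeta\le\zeta_+$ and all models in $\cP(\zeta)$,
\[
\PP\Big(|\tilde R_n-\lambda_0|>C\,t_n^{\vartheta(\lambda_0,\zeta)}\Big)\le\frac{C}{\ln n}.
\]
\end{theorem}

The smallest threshold gives the rate $(\ln\ln n/n)^{\vartheta/2}$. The choice $t_n=n^{-1/2}\ln\ln n$ is admissible for $n$ large and requires no knowledge of any constant.

A lag larger than the optimal one makes the bias negligible.

\begin{theorem}[Asymptotic normality]\label{th:clt}
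Consider a model in $\cP(\zeta)$ for which $\alpha_\eps$ decreases geometrically, at any rate. Let $k_n=\lfloor c_0\ln n\rfloor$ with $-1/(2\ln\zeta)<c_0<-1/(2\ln\lambda_0)$. Then
\[
\sigma^2:=\sum_{j\in\Z}\gamma_j\big((1+\lambda_0^2)\gamma_j-2\lambda_0\gamma_{j+1}\big)
\]
is positive, and
\[
\sqrt n\,\lambda_0^{k_n}(\hat R_{k_n,n}-\lambda_0)\xrightarrow{\ \mathcal D\ }\mathcal N\Big(0,\frac{\sigma^2}{\Gamma_0^2}\Big),\qquad
\frac{\sqrt n\,\hat\gamma_{k_n}}{\hat\sigma}(\hat R_{k_n,n}-\lambda_0)\xrightarrow{\ \mathcal D\ }\mathcal N(0,1).
\]
Here $\hat\sigma^2$ is the absolute value of the sum defining $\sigma^2$, restricted to $|j|\le H_n$, with $\hat\gamma_j$ and $\hat R_{k_n,n}$ in place of $\gamma_j$ and $\lambda_0$.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

In this section $\lambda_-<\lambda_+$, $\kappa\le1$, $L>0$ is arbitrary, and $M\ge M_0$ for a constant $M_0$ depending only on $\beta$ and $\lambda_+$. Infima over $S_n$ run over all measurable functions of $(Y_1,\dots,Y_n)$.

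\begin{theorem}[Minimax rate]\label{th:lower}
For every $\zeta\in(0,\lambda_-)$ there is $c>0$ such that
\begin{equation}\label{lower}
\liminf_{n\to\infty}\ \inf_{S_n}\ \sup_{\cP(\zeta)}\ \PP\Big(|S_n-\lambda_0|\ge c\,n^{-\vartheta(\lambda_-,\zeta)/2}\Big)\ge\frac14 .
\end{equation}
Together with Theorem \ref{th:upper}, this gives
\[
\inf_{S_n}\ \sup_{\cP(\zeta)}\ \|S_n-\lambda_0\|_2\ \asymp\ n^{-\frac12\left(1-\frac{\ln\lambda_-}{\ln\zeta}\right)} .
\]
The same holds for $m_0$ in place of $\lambda_0$. It also holds if $\cP(\zeta)$ is restricted to the models with Poisson reproduction whose immigration is finitely dependent, has geometric tails, and satisfies $\nu_h\ge0$ and $\alpha_\eps(h)\le L\zeta^h$ for all $h\ge1$.
\end{theorem}

Since $[\lambda_-,\lambda_+]$ may be arbitrarily short, the exponent in Theorem \ref{th:upper} is optimal near every value of $\lambda_0$. The next result shows that the iterated logarithm in Theorem \ref{th:adapt} is necessary. The same price appears in tail index estimation \citep{CK15}, and we follow the Fano-type scheme used there.

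\begin{theorem}[Price of adaptation]\label{th:price}
For $0<\zeta_1<\zeta_2<\lambda_-$ there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{S_n}\ \sup_{\zeta\in[\zeta_1,\zeta_2]}\ \sup_{\cP(\zeta)}\ \PP\bigg(|S_n-\lambda_0|\ge c\Big(\frac{\ln\ln n}{n}\Big)^{\vartheta(\lambda_0,\zeta)/2}\bigg)\ge\frac12 .
\]
\end{theorem}

Both theorems are deduced in Appendix \ref{app:lower} from two propositions, which are proved in Appendices \ref{app:backbone} and \ref{app:hard}. Let $0<\lambda<\lambda'<1$, $\delta:=\lambda'-\lambda$ and
\begin{equation}\label{psi}
\psi(s):=\frac{\lambda'e^{\delta(s-1)}-\lambda}{\delta}.
\end{equation}
Since $\lambda'e^{-\delta}\ge\lambda'(1-\delta)\ge\lambda$, this is the generating function of a law on $\N$, and its mean is $\lambda'$. Given a stationary immigration $\{\eps'_t\}$ with finite mean, define the stationary sequences
\begin{equation}\label{backbone}
B_{t+1}=\sum_{i=1}^{B_t}\xi^\psi_{t+1,i}+\mathrm{Poisson}(\delta\eps'_t),\qquad \eps^*_t:=\eps'_t+B_t .
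\end{equation}
Here the $\xi^\psi_{t,i}$ have generating function $\psi$, and all these variables and the Poisson terms are independent given $\eps'$.

\begin{prop}[Trading reproduction for immigration]\label{pr:backbone}
The process $\{Y_t\}$ has the same law under $\mathrm{Poisson}(\lambda')$ reproduction with immigration $\eps'$ as under $\mathrm{Poisson}(\lambda)$ reproduction with immigration $\eps^*$.
\end{prop}

Let $q:=(3+\lambda_+)/4$ and let $\mu(x):=(1-q)q^x$, $x\in\N$, be the geometric law. Write $\PP'_n$ for the law of $(Y_1,\dots,Y_n)$ under Poisson$(\lambda')$ reproduction and i.i.d.\ immigration with law $\mu$. The symbols $\KL$ and $\TV$ denote relative entropy and total variation distance.

\begin{prop}[Finitely dependent alternatives]\label{pr:hard}
There are constants $k_1$ and $C$, depending only on $\lambda_\pm$, with the following property. For all $\lambda'\in[\lambda_-,\lambda_+]$, $k\ge k_1$ and $0<\delta\le k^{-2}$, there is a stationary $\N$-valued sequence $\{\tilde\eps_t\}$ such that:
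\begin{itemize}
\item[(a)] $\PP(\tilde\eps_0=x)\le2\mu(x)$ for all $x$, $\Var\tilde\eps_0\ge1$, and $\E\tilde\eps_0\ge q/(1-q)+q\delta$;
\item[(b)] $\Cov(\tilde\eps_0,\tilde\eps_h)$ and $\alpha_{\tilde\eps}(h)$ lie in $[0,C\delta\lambda'^h]$ for $1\le h\le k$, and vanish for $h>k$;
\item[(c)] if $\tilde\PP_n$ is the law of $(Y_1,\dots,Y_n)$ under $\mathrm{Poisson}(\lambda'-\delta)$ reproduction and immigration $\tilde\eps$, then there are laws $\tilde Q_n$ and $Q'_n$ on $\N^n$ with
\[
\KL(\tilde Q_n\|Q'_n)\le Cn\delta^2\lambda'^{2k},\qquad
\TV(\tilde Q_n,\tilde\PP_n)+\TV(Q'_n,\PP'_n)\le C\big(\lambda_+^n+nq^{1/\sqrt\delta}\big).
\]
\end{itemize}
\end{prop}

Proposition \ref{pr:backbone} also explains the role of \textbf{(B2)} and \textbf{(B3)}.

\begin{prop}[Loss of identifiability]\label{pr:nonid}
In each case below there are two models, with reproduction means $\lambda$ and $\lambda'$, finite moments of all orders and $\alpha_\eps(h)=\mathrm{O}(\lambda'^h)$, under which $\{Y_t\}$ has the same law.
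\begin{itemize}
\item[(i)] $0<\lambda<\lambda'<1$ are arbitrary, $\nu_h=\mathrm{O}(\lambda'^h)$ in both models, and $\gamma_h=\gamma_0\lambda'^{|h|}>0$.
\item[(ii)] $0<\lambda<\lambda'=1/2$, and in both models $\nu_h=0$ for $h\ge2$ and $\Gamma_0=0$.
\end{itemize}
\end{prop}

Thus no consistent estimator exists if $\zeta>\lambda_-$ is allowed, or if \textbf{(B3)} is removed.

\begin{remark}[Relation to \textbf{(A1)}, and what is not proved]\label{rem:open}
The two models used for Theorem \ref{th:lower} satisfy \textbf{(A1)}, being finitely dependent. If $\zeta\le\lambda_-^{\beta/(\beta-2)}$, the sum in \textbf{(A1)} is moreover bounded uniformly in $n$ (see Appendix \ref{app:lower}). Suppose now that \textbf{(B2)} is replaced by a uniform version of \textbf{(A1)}. This value of $\zeta$ then gives the lower bound $n^{-1/\beta}$, whereas Corollary \ref{cor:BMR} gives $n^{-1/(2\beta-2)}$. We have not closed this gap, which comes from the loss in passing from mixing coefficients to covariances with finitely many moments. Also, our lower bounds apply when the reproduction law is unknown, or known to be Poisson. They do not exclude faster rates when it is known to belong to another family, such as the Bernoulli laws.
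\end{remark}

\appendix
\section{Appendix: Proofs of the main results}\label{sec:app}

\subsection{Proofs of Lemmas \ref{le:mix}, \ref{le:cov} and \ref{le:sample}}\label{app:prelim}

\paragraph{Lemma \ref{le:mix}.}
Let $p=2\beta$. The Marcinkiewicz--Zygmund inequality gives $\|\sum_{i\le y}(\xi_{t,i}-\lambda_0)\|_p\le C\sqrt y$. Run \eqref{model} from the value $0$ at time $-n$. Conditioning on $Y_{t-1}$, we get
\[
\|Y_t\|_p\le\lambda_+\|Y_{t-1}\|_p+C\|Y_{t-1}\|_p^{1/2}+M ,
\]
so these norms are bounded uniformly in $t$ and $n$. Monotone convergence as $n\to\infty$ gives the moment bound.

Let $Y'_t$ count the members at time $t$ of the families founded at times $\ge j$. We have $Y_t=Y'_t$ for all $t\ge h$ unless an older family is alive at time $h$. This has probability at most $\sum_{s<j}m_0\lambda_0^{h-s}\le C_1\lambda_0^{h-j}$. Given $\eps$, an event of $(Y_t)_{t\le0}$ and an event of $(Y'_t)_{t\ge h}$ are independent. Their conditional probabilities are $[0,1]$-valued functions of $(\eps_t)_{t\le0}$ and of $(\eps_t)_{t\ge j}$ respectively, so their covariance is at most $\alpha_\eps(j)$ in absolute value. This proves the bound on $\alpha_Y$, and $j=\lceil h/2\rceil$ gives the summability. \qed

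\paragraph{Lemma \ref{le:cov}.}
We have $U_t=(\eps_t-m_0)+\sum_{i\le Y_{t-1}}(\xi_{t,i}-\lambda_0)$. Given $\eps$, the last sums are martingale differences, and their unconditional variance is $V_\xi C_1$. This gives \eqref{gammaU}. From $X_t=\sum_{i\ge0}\lambda_0^iU_{t-i}$ we get
\begin{equation}\label{conv}
\gamma_h=\frac1{1-\lambda_0^2}\sum_{j\in\Z}\lambda_0^{|h-j|}\gamma^U_j ,
\end{equation}
while $\Gamma_0\lambda_0^h$ is the same sum with $\lambda_0^{h-j}$ in place of $\lambda_0^{|h-j|}$. Hence, for $h\ge0$,
\[
|\gamma_h-\Gamma_0\lambda_0^h|\le\frac1{1-\lambda_0^2}\sum_{j>h}\lambda_0^{h-j}|\nu_j|\le\frac{L\zeta^{h+1}}{(1-\lambda_0^2)(\lambda_0-\zeta)}. \tag*{\qed}
\]

\paragraph{Lemma \ref{le:sample}.}
The inequality of \citet{D68} states that $|\Cov(F,G)|\le C\alpha^{1-1/p-1/p'}\|F\|_p\|G\|_{p'}$ when $1/p+1/p'<1$, where $\alpha$ is the mixing coefficient between $\sigma(F)$ and $\sigma(G)$. Let $F$ be a product of variables $X_s$ with $s\le t$, and $G$ a product of variables $X_s$ with $s\ge t+j$, with at most four factors in all. By Lemma \ref{le:mix} and H\"older's inequality,
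\begin{equation}\label{dav}
|\Cov(F,G)|\le C\bar\alpha(j).
\end{equation}
In particular $\sum_h|\gamma_h|\le C$, which gives the bound on $\bar Y_n$, and $h|\gamma_h|\le C$.

For $j\ge h$, \eqref{dav} gives $|\Cov(X_0X_h,X_jX_{j+h})|\le C\bar\alpha(j-h)$. For $0\le j<h$, this covariance equals $\Cov(X_0,X_jX_hX_{j+h})-\gamma_h^2$, which is at most $C\bar\alpha(j)$ in absolute value. So $n^{-1}\sum_{t\le n-h}X_tX_{t+h}$ has variance at most $C/n$ and bias $h|\gamma_h|/n\le C/n$, uniformly in $h$.

This average differs from $\hat\gamma_h$ by three terms, each at most $n^{-2}$ times a product of two partial sums of $X_1,\dots,X_n$. For $t_1\le\dots\le t_4$ we have $|\E X_{t_1}X_{t_2}X_{t_3}X_{t_4}|\le C\bar\alpha(t_2-t_1)$, so each partial sum has fourth moment at most $Cn^3$. The three terms thus have $\mathbb L^2$ norm at most $Cn^{-1/2}$. \qed

\subsection{Proofs of Theorem \ref{th:upper} and Corollary \ref{cor:BMR}}\label{app:upper}

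Put $e_h:=|\hat\gamma_h-\Gamma_0\lambda_0^h|$. The estimator $\hat R=\hat R_{k,n}$ minimizes $|\hat\gamma_{k+1}-x\hat\gamma_k|$ over $x\in[0,1]$. Therefore
\[
|\Gamma_0|\lambda_0^k\,|\hat R-\lambda_0|\le|\hat\gamma_{k+1}-\hat R\hat\gamma_k|+e_k+e_{k+1}\le|\hat\gamma_{k+1}-\lambda_0\hat\gamma_k|+e_k+e_{k+1}\le2(e_k+e_{k+1}).
\]
By Lemmas \ref{le:cov} and \ref{le:sample}, $\|e_h\|_2\le C(n^{-1/2}+\zeta^h)$. Since $|\hat M_{k,n}-m_0|\le|\bar Y_n-C_1|+C_1|\hat R-\lambda_0|$, this proves \eqref{upper}. For the stated lag, $\zeta^k\le n^{-1/2}$ and $\lambda_0^{-k}\le\lambda_-^{-1}n^{\ln\lambda_0/(2\ln\zeta)}$, which completes the proof of the theorem.

Under \textbf{(A1)} we have $\alpha_\eps(h)=\mathrm O(\lambda_0^{h\beta/(\beta-2)})$. Davydov's inequality with $p=p'=2\beta$ gives $|\nu_h|=\mathrm O(\alpha_\eps(h)^{1-1/\beta})=\mathrm O(\zeta^h)$ with $\zeta$ as in the corollary. The model then lies in $\cP(\zeta)$ for $\lambda_\pm=\lambda_0$ and suitable $M,L,\kappa$. Apply \eqref{upper} with $\lambda_0^{k_n}\asymp n^{-a}$. The two terms balance at $a=(\beta-2)/(2\beta-2)$. \qed

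\subsection{Proof of Theorem \ref{th:adapt}}\label{app:adapt}

We may assume that $n$ is large. Write $J=J_n$ and $l=l_n$, and fix $h\le H_n+1$. Call a block bad if its sample covariance at lag $h$ differs from $\gamma_h$ by more than $t_n/4$. By Lemma \ref{le:sample}, a block is bad with probability at most $C/(lt_n^2)\le C/\tau_0^2$. Choose $\tau_0$ so that this is at most $(2e)^{-2}$.

If $|\tilde\gamma_h-\gamma_h|>t_n/4$, then at least $J/2$ blocks are bad. The blocks are separated by gaps of length $l$. So $\lceil J/2\rceil$ given blocks are all bad with probability at most $(2e)^{-J}+J\alpha_Y(l)$, and $\alpha_Y(l)\le C/l$ by Lemma \ref{le:mix}. Sum over the at most $2^J$ choices of blocks and over $h$. The event
\[
\Omega_n:=\Big\{\max_{0\le h\le H_n+1}|\tilde\gamma_h-\gamma_h|\le t_n/4\Big\}
\]
then satisfies $\PP(\Omega_n^c)\le(H_n+2)(e^{-J}+C2^JJ/l)\le C/\ln n$.

Let $C_*\ge1$ be the constant of Lemma \ref{le:cov}, and let $k^*$ be the least $k\ge0$ with $C_*\zeta^{k+1}\le t_n/4$. Then $k^*\le C\ln n\le H_n$ and $\zeta^{k^*}\ge t_n/(4C_*)$. On $\Omega_n$ we have $|\tilde\gamma_h-\Gamma_0\lambda_0^h|\le t_n/2$ for $k^*\le h\le H_n+1$. Hence $\lambda_0\in I_k$ for $k^*\le k\le H_n$, so that $\hat k\le k^*$ and $\tilde R_n\in I_{k^*}$. It follows that
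\[
\kappa\lambda_0^{k^*}|\tilde R_n-\lambda_0|\le|\tilde\gamma_{k^*+1}-\tilde R_n\tilde\gamma_{k^*}|+t_n\le2t_n .
\]
Finally $\lambda_0^{-k^*}=(\zeta^{-k^*})^{\ln\lambda_0/\ln\zeta}\le4C_*t_n^{-\ln\lambda_0/\ln\zeta}$. \qed

\subsection{Proof of Theorem \ref{th:clt}}\label{app:clt}

By \eqref{gammaU}, $\sigma^2=\sum_j\gamma_j\gamma_j^U$. With $f(x):=\sum_j\gamma_je^{ijx}$, this equals $\frac1{2\pi}\int_{-\pi}^{\pi}|1-\lambda_0e^{ix}|^2f(x)^2dx$, which is positive because $\Gamma_0\neq0$ forces $f\not\equiv0$.

Write $k=k_n$ and $Z_t:=X_tU_{t+k+1}$. Partial sums of the $X_t$ are $\mathrm O_\PP(\sqrt n)$, so
\[
\hat\gamma_{k+1}-\lambda_0\hat\gamma_k=\frac1n\sum_{t=1}^nZ_t+\mathrm O_\PP(k/n),\qquad
\E Z_0=\gamma_{k+1}-\lambda_0\gamma_k=\mathrm O(\zeta^k)=\mathrm o(n^{-1/2}).
\]
We claim that $|\Cov(Z_0,Z_j)|\le C\bar\alpha(\lfloor j/2\rfloor)$ for $j\ge0$, uniformly in $k$. For $j\ge2k+2$ this is \eqref{dav} with gap $j-k-1$. For $j\le2k+1$, write the covariance as $\Cov(X_0,U_{k+1}Z_j)-(\E Z_0)^2$ and use \eqref{dav} with gaps $\min(j,k)$ and $k$. For fixed $j$, \eqref{dav} applied to $X_0X_j$ and $U_{k+1}U_{j+k+1}$ shows that $\Cov(Z_0,Z_j)\to\gamma_j\gamma^U_j$. By dominated convergence, a sum of $b_n\to\infty$ consecutive $Z_t$ has variance $b_n(\sigma^2+\mathrm o(1))$.

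Split $\{1,\dots,n\}$ alternately into long blocks of length $b_n=\lfloor(\ln n)^3\rfloor$ and short blocks of length $H_n$. The short blocks and the remainder contribute a variance $\mathrm o(n)$. By \citet{VR59}, for $r$ complex variables bounded by $1$ and depending on stretches of $Y$ separated by gaps $g$, the expectation of the product differs from the product of the expectations by at most $16r\alpha_Y(g)$. Here $r\le n$, $g\ge H_n-k-1$, and $\alpha_Y$ decreases geometrically by Lemma \ref{le:mix}. So the long blocks may be treated as independent. Since $\|Z_t\|_\beta\le C$, their Lyapunov ratio is $\mathrm O(b_n^{\beta-1}n^{1-\beta/2})\to0$. Therefore
\[
\sqrt n(\hat\gamma_{k+1}-\lambda_0\hat\gamma_k)\xrightarrow{\ \mathcal D\ }\mathcal N(0,\sigma^2).
\]
As $\sqrt n\lambda_0^k\to\infty$, Lemmas \ref{le:cov} and \ref{le:sample} give $\lambda_0^{-k}\hat\gamma_k\to\Gamma_0$ and $\hat\gamma_{k+1}/\hat\gamma_k\to\lambda_0$ in probability. Thus $\hat\gamma_k(\hat R_{k,n}-\lambda_0)=\hat\gamma_{k+1}-\lambda_0\hat\gamma_k$ with probability tending to one. Finally $\hat\sigma^2\to\sigma^2$ in probability, by Lemma \ref{le:sample} and $H_n=\mathrm o(\sqrt n)$. Slutsky's lemma gives both limits. \qed

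\subsection{Proofs of Propositions \ref{pr:backbone} and \ref{pr:nonid}}\label{app:backbone}

\paragraph{Proposition \ref{pr:backbone}.}
Let $z_t\in(0,1]$, with $z_t=1$ for all but finitely many $t$. Define $w_t,w'_t,y_t$ to be $1$ for $t$ large and, going backwards,
\[
w_t=z_te^{\lambda(w_{t+1}-1)},\qquad w'_t=z_te^{\lambda'(w'_{t+1}-1)},\qquad y_t=w_t\psi(y_{t+1}).
\]
By the branching property, $\E\prod_tz_t^{Y_t}$ equals $\E\prod_t(w'_t)^{\eps'_t}$ in the first model and $\E\prod_tw_t^{\eps^*_t}$ in the second. In \eqref{backbone}, each immigrant counted by $\eps'_t$ founds a Poisson$(\delta)$ number of families with offspring law $\psi$ at time $t+1$. Hence
\[
\E\prod_tw_t^{\eps^*_t}=\E\prod_t\big(w_te^{\delta(y_{t+1}-1)}\big)^{\eps'_t}.
\]
It suffices to show that $w_te^{\delta(y_{t+1}-1)}=w'_t$ for all $t$. This identity follows at once from
\begin{equation}\label{key}
\delta(y_{t+1}-1)=\lambda'(w'_{t+1}-1)-\lambda(w_{t+1}-1),
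\end{equation}
which is true for $t$ large. If \eqref{key} holds at $t+1$, then \eqref{psi} gives
\[
\delta y_t=w_t\big(\lambda'e^{\delta(y_{t+1}-1)}-\lambda\big)=\lambda'w'_t-\lambda w_t .
\]
Subtracting $\delta=\lambda'-\lambda$ gives \eqref{key} at $t$, and we conclude by backward induction. \qed

\paragraph{Proposition \ref{pr:nonid}.}
We apply Proposition \ref{pr:backbone} to a bounded $1$-dependent sequence $\eps'$. Then $Y_0$ has all moments by Lemma \ref{le:mix}, and so has $\eps^*_0\le Y_0$. The immigrants $\eps'_t$, $t\le1$, have a descendant in $B_h$ with probability $\mathrm O(\lambda'^h)$. The argument of Lemma \ref{le:mix} thus gives $\alpha_{\eps^*}(h)=\mathrm O(\lambda'^h)$. Let $(\chi_t)$ be i.i.d.\ Bernoulli$(1/2)$.

For (i), take $\eps'_t=\chi_t$. Then $\gamma_h=\gamma_0\lambda'^{|h|}>0$ by \eqref{conv}, and \eqref{gammaU} applied to the second model shows that its covariances $\nu_h$ are $\mathrm O(\lambda'^h)$.

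For (ii), take $\lambda'=1/2$ and $\eps'_t=8(1+\chi_t-\chi_{t-1})$. In the first model $\nu_0=32$, $\nu_1=-16$ and $V_\xi C_1=8$. So $\gamma^U_0=40$, $\gamma^U_{\pm1}=-16$, and \eqref{conv} gives $\gamma_h=0$ for $h\ne0$. By \eqref{gammaU}, the second model also has $\nu_h=0$ for $h\ge2$. In both models $\Gamma_0=\lim_h\lambda_0^{-h}\gamma_h=0$. \qed

\subsection{Proof of Proposition \ref{pr:hard}}\label{app:hard}

Here constants depend only on $\lambda_\pm$. We enlarge $k_1$ finitely many times; this makes $k$ large and $\delta\le k^{-2}$ small. Since $(1+\lambda_+)/q<2$, we can fix $\rho<1$ with $q(1+\rho)>1+\lambda_+$. Put
\[
\eta:=\frac{1-\rho}2,\qquad N:=\lfloor\delta^{-1/2}\rfloor,\qquad \omega(x):=1+(x\wedge N).
\]
Then $\lambda_+<\rho<1-\eta$ and $\delta\omega\le2\sqrt\delta$. The symbol $\int$ denotes integration of all variables $x_t$ against independent copies of $\mu$.

Let $\eps'$ be i.i.d.\ with law $\mu$, and let $\lambda=\lambda'-\delta$. Let $B^N$ and $\eps^N:=\eps'+B^N$ be defined as in \eqref{backbone}, but with Poisson$(\delta(\eps'_t\wedge N))$ in place of Poisson$(\delta\eps'_t)$. Then $B^N$ is a Markov chain, and $B^N_t$ is independent of $\eps'_t$. Denote its transition matrix by $T$ and its stationary law by $\pi$. Measures on $\N$ are written as row vectors, $e_b$ is the point mass at $b$, $\one$ is the constant column vector, and $\Pi:=\one\pi$. For $x\in\N$ put
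\[
K_x(b,b'):=q^{-b}\one_{\{b\le x\}}\,\PP\Big(\sum_{i=1}^b\xi^\psi_{1,i}+\mathrm{Poisson}\big(\delta((x-b)\wedge N)\big)=b'\Big),\qquad D_x:=K_x-T .
\]
Since $\mu(x-b)=q^{-b}\mu(x)$ for $b\le x$, we have $\PP(\eps^N_t=x,B^N_{t+1}=b'\mid B_t^N=b)=\mu(x)K_x(b,b')$. So $\int D_x=0$, and the density of $(\eps^N_1,\dots,\eps^N_n)$ with respect to $\mu^{\otimes n}$ is $\pi K_{x_1}\cdots K_{x_n}\one$.

We shall expand this product, with $K_x=T+D_x$, and replace every maximal run of at least $k$ factors $T$ by $\Pi$. This makes the result $k$-dependent. The work is to show that it is still positive and close to the original.

\paragraph{$\diamond$ Step 1: operator bounds.}
Let $V(b):=2^b-1$. For a signed measure $v$ on $\N$ put
\[
[v]:=\sum_{b\ge1}|v(b)|V(b),\qquad \|v\|_V:=|v\one|+[v].
\]
Note that $|v(0)|\le\|v\|_V$. We claim that, for all $x\in\N$ and $g\ge0$,
\begin{align}
[vK_x]&\le\rho[v]+2\delta(x\wedge N)\|v\|_V, & |vK_x\one-v\one|&\le[v],\label{op1}\\
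\|vD_x\|_V&\le3[v]+C\delta\omega(x)\|v\|_V, & [\pi]&\le C\delta,\label{op2}\\
\|v(T^g-\Pi)\|_V&\le C\lambda'^g\|v\|_V. \label{op3}
\end{align}
We use the convexity inequality $(1+u)^b-1\le uV(b)$ for $u\in[0,1]$. Since $\psi(2)\le1+\lambda'e^\delta$, we have $\psi(2)e^{\sqrt\delta}\le q(1+\rho)$ for $\delta$ small. So, for $b\ge1$,
\[
K_xV(b)\le q^{-b}\big((\psi(2)e^{\sqrt\delta})^b-1\big)\le(1+\rho)^b-1\le\rho V(b),
\]
while $K_xV(0)=e^{\delta(x\wedge N)}-1\le2\delta(x\wedge N)$. Also $K_x\one(b)=q^{-b}\one_{\{b\le x\}}$ and $q>1/2$, so $|K_x\one(b)-1|\le V(b)$ for all $b$. This proves \eqref{op1}.

Integrating in $x$ gives $TV\le\rho V+C\delta$. This and \eqref{op1} give the first bound in \eqref{op2}. It also gives $[e_0T^g]\le C\delta$ for all $g$, hence $[\pi]\le C\delta$ by Fatou's lemma.

For \eqref{op3}, note that $e_bT^g$ is the law of $Z+W$, where $W$ has law $e_0T^g$ and $Z$ is independent of $W$ and is the size of generation $g$ of a Galton Watson process with offspring law $\psi$ and $b$ ancestors. We have $\E2^Z=(1+u_g)^b$, where $u_0=1$ and
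\[
u_{g+1}=\psi(1+u_g)-1\le\lambda'u_ge^{\delta u_g}.
\]
As $\lambda'e^\delta\le\rho$, induction gives $u_g\le\rho^g$, and then $u_g\le\lambda'^ge^{\delta/(1-\rho)}$. Therefore
\[
[(e_b-e_0)T^g]\le2\,\E\big[2^{Z+W}\one_{\{Z\ge1\}}\big]\le4\,\E[2^W]\,\E[V(Z)]\le C\lambda'^gV(b).
\]
The measure $u:=v-(v\one)\pi$ has total mass zero, so $u=\sum_{b\ge1}u(b)(e_b-e_0)$. Since $v(T^g-\Pi)=uT^g$ and $[u]\le C\|v\|_V$, this proves \eqref{op3}.

\paragraph{$\diamond$ Step 2: the modified law and its positivity.}
Put $T_g:=T^g$ for $0\le g<k$, $T_g:=\Pi$ for $g\ge k$, and $\Delta:=T^k-\Pi$. Given $v_0$ with $\|v_0\|_V<\infty$ and $x_1,x_2,\dots\in\N$, define
\[
a_0:=v_0,\qquad a_s:=v_{s-1}D_{x_s}\quad(s\ge1),\qquad v_t:=\sum_{s=0}^ta_sT_{t-s},\qquad p_t:=v_t\one ,
\]
and $a_s:=0$ for $s<0$. We have $T_{g+1}=T_gT$, except that $T_k=T_{k-1}T-\Delta$. Since $\Delta\one=0$, it follows that
\begin{equation}\label{rec}
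v_{t+1}=v_tK_{x_{t+1}}-a_{t+1-k}\Delta,\qquad p_{t+1}=v_tK_{x_{t+1}}\one .
\end{equation}
We claim that if $v_0\one=1$ and $[v_0]\le\eta$, then
\begin{equation}\label{pos}
p_t>0\quad\text{and}\quad[v_t]\le\eta p_t\qquad\text{for all }t\ge0 .
\end{equation}
Suppose that this holds up to time $t$. For $s\le t$ we then have $\|v_s\|_V\le2p_s$ and, by \eqref{op1}, $p_{s+1}\ge(1-\eta)p_s>0$. By \eqref{op2}, $\|a_{t+1-k}\|_V\le C(1-\eta)^{-k}p_t$. Put $r_k:=(\lambda_+/(1-\eta))^k$, which tends to $0$. Then \eqref{rec}, \eqref{op1} and \eqref{op3} give
\[
[v_{t+1}]\le\big(\rho\eta+4\sqrt\delta+Cr_k\big)p_t\le\eta(1-\eta)p_t\le\eta p_{t+1}
\]
for $k_1$ large, because $\eta(1-\eta)-\rho\eta=\eta^2>0$. This proves \eqref{pos}.

By \eqref{rec}, integrating $p_{t+1}$ in $x_{t+1}$ gives $p_t$. So $p_t$ is a probability density for every such $v_0$. Now $p_t$ is linear in $v_0$, and any $v_0$ can be written as $(v_0\one)e_0+\eta^{-1}[v_0]\big((e_0+u)-e_0\big)$ with $u\one=0$ and $[u]\le\eta$. Hence
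\begin{equation}\label{L1}
\int|p_t|\le C\|v_0\|_V\qquad\text{for every }v_0\text{ and every }t .
\end{equation}

From now on $v_0=\pi$, which is admissible in \eqref{pos} by \eqref{op2}. Unfolding the definitions and using $\pi T_g=\pi$, we get
\begin{equation}\label{expand}
p_n=1+\sum_{j\ge1}\ \sum_{1\le t_1<\dots<t_j\le n}\pi D_{x_{t_1}}T_{t_2-t_1-1}D_{x_{t_2}}\cdots T_{t_j-t_{j-1}-1}D_{x_{t_j}}\one .
\end{equation}
Integrating in one variable deletes the terms that contain it. The densities $p_n$ are therefore consistent and shift invariant, and they define a stationary sequence $\tilde\eps$. With $T^g$ in place of $T_g$, \eqref{expand} is the density of $\eps^N$. In particular, $k+1$ consecutive terms of $\tilde\eps$ and of $\eps^N$ have the same law.

Part (a) follows. Indeed $p_1\le1+\eta\le2$, $\Var\tilde\eps_0\ge\Var\eps'_0\ge1$, and $\E B^N_0\ge\delta\,\PP(\eps'_0\ge1)=q\delta$.

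\paragraph{$\diamond$ Step 3: relative entropy.}
In this step $x_t=\tilde\eps_t$ is random. Put
\[
\phi_t:=v_t/p_t,\qquad y_t:=[\phi_t],\qquad f_{t+1}:=a_{t+1-k}\Delta/p_t .
\]
Then $\phi_{t+1}=(\phi_tK_{x_{t+1}}-f_{t+1})/(\phi_tK_{x_{t+1}}\one)$. For $t<k$ we have $f_{t+1}=0$, because $\pi\Delta=0$. By Steps 1 and 2,
\begin{align}
y_{t+1}&\le(1-\eta)^{-1}\big(\rho y_t+4\delta\omega(x_{t+1})+[f_{t+1}]\big),\label{yrec}\\
[f_{t+1}]&\le C\lambda'^k\,\frac{p_{t-k}}{p_t}\,\big(y_{t-k}+\delta\omega(x_{t+1-k})\big),\qquad t\ge k .\label{frec}
\end{align}
First use $p_{t-k}/p_t\le(1-\eta)^{-k}$. For $r=2$ and $r=\infty$ this gives
\[
\|y_{t+1}\|_r\le\Big(\frac\rho{1-\eta}+Cr_k\Big)\max_{s\le t}\|y_s\|_r+C\delta\|\omega(\tilde\eps_0)\|_r .
\]
The bracket is bounded away from $1$ for $k_1$ large. Also $y_0\le C\delta$, and $\|\omega(\tilde\eps_0)\|_2\le C$ by (a). Hence, for all $t$,
\begin{equation}\label{ybound}
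\|y_t\|_2\le C\delta,\qquad y_t\le C\sqrt\delta .
\end{equation}
The second bound and \eqref{op1} give $p_{t+1}/p_t\ge1-C\sqrt\delta$. As $k\sqrt\delta\le1$, we now have $p_{t-k}/p_t\le C$. Returning to \eqref{frec}, we obtain
\begin{equation}\label{fbound}
\big\|[f_t]\big\|_2\le C\delta\lambda'^k\qquad\text{for all }t .
\end{equation}

Let $\phi^N_t$ be the measure $\pi K_{x_1}\cdots K_{x_t}$ normalized to mass one. It obeys the same recursion as $\phi_t$ with $f=0$, so the same argument gives $[\phi_t^N]\le\min(\eta,C\sqrt\delta)$. The difference $d_t:=\phi_t-\phi^N_t$ has mass zero, and $d_0=0$. With $K=K_{x_{t+1}}$,
\[
(\phi_tK\one)\,d_{t+1}=d_tK-f_{t+1}-(d_tK\one)\,\phi^N_{t+1}.
\]
By \eqref{op1},
\[
[d_{t+1}]\le(1-\eta)^{-1}\big((\rho+C\sqrt\delta)[d_t]+[f_{t+1}]\big).
\]
This is a contraction for $\delta$ small, so \eqref{fbound} gives $\|[d_t]\|_2\le C\delta\lambda'^k$ for all $t$.

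Given $x_1,\dots,x_t$, the conditional densities of the next term under the laws of $\tilde\eps$ and $\eps^N$ are $x\mapsto\phi_tK_x\one$ and $x\mapsto\phi^N_tK_x\one$. They differ by at most $[d_t]$, and the second is at least $1-\eta$. The chain rule, and the bound of relative entropy by the $\chi^2$ divergence, yield
\begin{equation}\label{KL}
\KL\big((\tilde\eps_1,\dots,\tilde\eps_n)\,\big\|\,(\eps^N_1,\dots,\eps^N_n)\big)\le\sum_{t<n}\frac{\E\big([d_t]^2\big)}{1-\eta}\le Cn\delta^2\lambda'^{2k}.
\end{equation}

\paragraph{$\diamond$ Step 4: proof of (b).}
Consider the two groups of variables $x_1,\dots,x_n$ and $x_{n+h},\dots,x_{n'}$. For a measure $u$ and $n+h\le t\le n'$, let $F_t(u)$ be the function $p_{n'-t}$ of Step 2, started from $uD_{x_t}$ and evaluated at $(x_{t+1},\dots,x_{n'})$. By \eqref{L1} and \eqref{op2}, $\int|F_t(u)|\le C\|u\|_V$.

In \eqref{expand}, group the terms that involve both groups of variables according to their last index $s\le n$ and their first index $t\ge n+h$. The joint density of the two groups minus the product of their densities is then
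\[
\sum_{s=1}^n\ \sum_{t=n+h}^{n'}F_t\big(a_s(T_{t-s-1}-\Pi)\big).
\]
This vanishes if $h>k$. In general, \eqref{op2} and \eqref{ybound} give
\[
\int\|a_s\|_V\le\int p_{s-1}\big(3y_{s-1}+C\delta\omega(x_s)\big)\le C\delta .
\]
By \eqref{op3}, the double sum therefore has $\mathbb L^1$ norm at most $C\delta\sum_{i,j\ge0}\lambda'^{h-1+i+j}\le C\delta\lambda'^h$, uniformly in $n$ and $n'$. This proves the assertions on $\alpha_{\tilde\eps}$, and shows that the covariances vanish for $h>k$.

For $1\le h\le k$ the covariances are those of $\eps^N$. Conditioning on $(\eps'_0,B_0^N)$ gives
\[
\Cov(\tilde\eps_0,\tilde\eps_h)=\lambda'^{h-1}\big(\lambda'\Var B^N_0+\delta\Cov(\eps'_0,\eps'_0\wedge N)\big).
\]
This lies in $[0,C\delta\lambda'^h]$, because $x\wedge N$ is nondecreasing in $x$ and $\Var B_0^N\le2[\pi]$.

\paragraph{$\diamond$ Step 5: proof of (c).}
Let $\tilde Q_n$ be the law of the population at times $1,\dots,n$ that descends, under Poisson$(\lambda)$ reproduction, from the immigrants $\tilde\eps_t$ with $-n<t\le n$. Define $Q'_n$ in the same way from $\eps^N$. Both are images under the same Markov kernel, so \eqref{KL} with $2n$ terms gives the entropy bound.

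Families founded at times $t\le-n$ are still alive at time $1$ with probability at most $C\lambda_+^n$. This bounds $\TV(\tilde Q_n,\tilde\PP_n)$. By Proposition \ref{pr:backbone}, $\PP'_n$ is the law obtained from Poisson$(\lambda)$ reproduction and immigration $\eps^*$. We can couple $B^N\le B$, and then
\[
\PP(\eps^*_t\ne\eps^N_t)\le\E(B_t-B^N_t)=\frac{\delta\,\E(\eps'_0-N)_+}{1-\lambda'}\le Cq^{1/\sqrt\delta}.
\]
Summing over $-n<t\le n$ and discarding the old families as before gives the bound on $\TV(Q'_n,\PP'_n)$. \qed

\subsection{Proofs of Theorems \ref{th:lower} and \ref{th:price}}\label{app:lower}

Take $M_0\ge1$ larger than the $\mathbb L^{2\beta}$ norm of the Poisson$(1)$ law and than twice that of $\mu$. The model behind $\PP'_n$ then belongs to every class $\cP(\zeta)$. Consider the model behind $\tilde\PP_n$, with $\delta$ small. By parts (a) and (b) of Proposition \ref{pr:hard}, it satisfies \textbf{(B1)} as soon as $\lambda'-\delta\ge\lambda_-$, and it satisfies \textbf{(B3)} because $\Gamma_0\ge\nu_0\ge1$. Only \textbf{(B2)} remains to be checked.

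Below, $a>0$ is a small constant, $C$ does not depend on $a$, $k$ is of order $\ln n$, and $\delta$ is at most a negative power of $n$. So for $n$ large Proposition \ref{pr:hard} applies, $k\delta\to0$, and the total variation terms in (c) are $\mathrm o(1/n)$.

\paragraph{Theorem \ref{th:lower}.}
Take
\[
k=\Big\lceil-\frac{\ln n}{2\ln\zeta}\Big\rceil,\qquad \delta=a\Big(\frac\zeta{\lambda_-}\Big)^k,\qquad \lambda'=\lambda_-+\delta .
\]
Then $\delta\asymp n^{-\vartheta(\lambda_-,\zeta)/2}$, and for $n$ large $\lambda'\le\lambda_+$ and $\lambda'^h\le2\lambda_-^h$ for all $h\le k$. By (b), for $1\le h\le k$,
\begin{equation}\label{member}
\max\big(\Cov(\tilde\eps_0,\tilde\eps_h),\ \alpha_{\tilde\eps}(h)\big)\le Ca\,\zeta^k\lambda_-^{h-k}\le Ca\,\zeta^h .
\end{equation}
If $Ca\le L$, both models lie in the restricted class described in the theorem.

By (c), $\KL(\tilde Q_n\|Q'_n)\le Ca^2n\zeta^{2k}\le Ca^2$. Pinsker's inequality $\TV\le\sqrt{\KL/2}$ then gives $\TV(\tilde\PP_n,\PP'_n)\le1/2$ for $a$ small and $n$ large. The two reproduction means differ by $\delta$. So for any $S_n$,
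\[
\tilde\PP_n\big(|S_n-\lambda_-|\ge\delta/2\big)+\PP'_n\big(|S_n-\lambda'|\ge\delta/2\big)\ge1-\TV(\tilde\PP_n,\PP'_n)\ge\frac12 ,
\]
which proves \eqref{lower}. The immigration means differ by at least $q\delta$, so the same argument applies to $m_0$. The matching upper bound is Theorem \ref{th:upper}, since $\vartheta(\lambda,\zeta)$ increases with $\lambda$.

Finally, if $\zeta^{1-2/\beta}\le\lambda_-$, the first inequality in \eqref{member} gives
\[
\sum_{h\ge1}\lambda_-^{-h}\alpha_{\tilde\eps}(h)^{1-2/\beta}\le Ca^{1-2/\beta}\sum_{h=1}^k\lambda_-^{2(k-h)/\beta}\le Ca^{1-2/\beta},
\]
as claimed in Remark \ref{rem:open}. \qed

\paragraph{Theorem \ref{th:price}.}
Put $s_n:=\sqrt{\ln\ln n/n}$ and $\lambda'=\lambda_+$. Let $\mathcal K_n$ be the set of integers $k$ for which $\zeta^{(k)}:=s_n^{1/k}$ lies in $[\zeta_1,\zeta_2]$. Its elements and its cardinality are of order $\ln n$. For $k\in\mathcal K_n$, apply Proposition \ref{pr:hard} with
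\[
\delta_k:=as_n\lambda_+^{-k}=a\big(\zeta^{(k)}/\lambda_+\big)^k .
\]
As in \eqref{member}, for $a$ small the resulting model lies in $\cP(\zeta^{(k)})$. Its reproduction mean is $\lambda^{(k)}=\lambda_+-\delta_k$, and for $n$ large
\[
s_n^{\vartheta(\lambda^{(k)},\zeta^{(k)})}=s_n(\lambda^{(k)})^{-k}\le2\delta_k/a .
\]

Given $S_n$, the events $E_k:=\{|S_n-\lambda^{(k)}|<(1-\lambda_+)\delta_k/2\}$ are disjoint, because $\delta_k-\delta_j\ge(1-\lambda_+)\delta_k$ for $j<k$. The law $\PP'_n$ does not depend on $k$, so $\PP'_n(E_k)\le1/|\mathcal K_n|$ for some $k$. For this $k$ and $n$ large, $Q'_n(E_k)\le2/|\mathcal K_n|$. Data processing applied to the indicator of $E_k$, together with (c), gives
\[
\tilde Q_n(E_k)\ln\frac{|\mathcal K_n|}{2}-\ln2\le\KL(\tilde Q_n\|Q'_n)\le Ca^2\ln\ln n .
\]
Choose $a$ with $Ca^2\le1/2$. Since $\ln|\mathcal K_n|\sim\ln\ln n$, we get $\tilde\PP_n(E_k)\le1/2+\mathrm o(1)$, uniformly in $S_n$. The theorem follows with $c=a(1-\lambda_+)/4$. \qed

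\end{document}
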